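\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def \B {\hat{B}}
\def \C {{\mathcal{C}}}
\def \d {\hat{d}}
\def \de {\partial}
\def \G {\mathrm{G}}
\def \H {\mathcal{H}}
\def \L {\mathcal{L}}
\def \Q {\mathcal{Q}}
\def \O {\Omega}
\def \phi {\varphi}
\def \eps {\varepsilon}
\def \RN {\mathbb{R}^N}
\def \R {\mathbb{R}}
\def \PP {\mathbb{P}}
\def \EE {\mathbb{E}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1. }}
\numberwithin{equation}{section}

\begin{document}

\title[Comparison of regular boundary points]{Comparison of regular boundary points\\ from a two-sided Gaussian bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
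We determine when two diffusion operators have the same regular boundary points, assuming Gaussian bounds for their fundamental solutions with respect to a common doubling distance with the segment property. Regularity at $z_0$ passes from the first operator to the second, for all open sets, if and only if the ratio of the fundamental solutions with pole at $z_0$ is bounded outside a set which is thin at $z_0$. On the way we prove that Gaussian capacities with different exponents are equivalent, answering a question of Lanconelli, Tralli and Uguzzoni. For divergence form operators with measurable coefficients, uniformly parabolic or built on H\"ormander vector fields, we deduce that regularity is unaffected by perturbations of size $O(1/\log\log\frac1r)$ at distance $r$ from the point. This rate is optimal. We also prove that the coefficients of nondivergence H\"ormander operators can be frozen at the point.
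\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\H=\L-\de_t$ be a linear second order diffusion operator, possibly degenerate, acting in a strip
$$S=\RN\times\,]T_1,T_2[,\qquad -\infty\le T_1<T_2\le\infty .$$
Let $\O$ be a bounded open set with closure in $S$. A point $z_0\in\de\O$ is \emph{$\H$-regular} if the Perron-Wiener solution of the Dirichlet problem attains every continuous datum at $z_0$. By the theorem of Littman, Stampacchia and Weinberger \cite{LSW}, all uniformly elliptic operators in divergence form have the same regular points. For evolution equations this is false: Petrowsky's examples \cite{Pe} already distinguish $\Delta-\de_t$ from $2\Delta-\de_t$. The purpose of this paper is to find out exactly how regularity depends on the operator.

We work with the hypotheses of Lanconelli, Tralli and Uguzzoni \cite{LTU}. Let $d$ be a distance on $\RN$, with open balls $B(x,r)$, and let $|\cdot|$ denote Lebesgue measure. We require that
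\begin{enumerate}
\item[(D1)] $d$ is complete and has the same open sets and bounded sets as the Euclidean distance;
\item[(D2)] $|B(x,2r)|\le c_d|B(x,r)|$ for all $x$ and $r>0$; we put $Q=\log_2c_d$;
\item[(D3)] any $x,y$ are joined by a continuous path all of whose points $w$ satisfy $d(x,w)+d(w,y)=d(x,y)$.
\end{enumerate}
We always write $z=(x,t)$, $\zeta=(\xi,\tau)$ and $z_0=(x_0,t_0)$. We denote by $\B(z,r)$ the balls in $S$ of the parabolic distance $\d(z,\zeta)=(d(x,\xi)^4+(t-\tau)^2)^{1/4}$. For $a>0$ let
$$\G_a(z,\zeta)=\frac{1}{|B(x,\sqrt{t-\tau})|}\exp\Big(-a\frac{d(x,\xi)^2}{t-\tau}\Big)\quad\text{if }t>\tau,\qquad \G_a(z,\zeta)=0\quad\text{if }t\le\tau .$$
We call $\H$ \emph{admissible} if it has a fundamental solution $\Gamma$, continuous for $t>\tau$, such that
\begin{gather}
\Lambda^{-1}\G_{b_0}\le\Gamma\le\Lambda\G_{a_0}\qquad\text{in }S\times S,\tag{H}\label{H}\\
\int\Gamma(z,\xi,\tau)\,d\xi=1,\qquad \Gamma(z,\zeta)=\int\Gamma(z,y,s)\Gamma(y,s,\zeta)\,dy\qquad(\tau<s<t),\tag{R}\label{R}
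\end{gather}
and we put $|\H|=\Lambda+a_0^{-1}+b_0+c_d$. The main examples are the following.
\begin{enumerate}
\item[(E1)] The hypoelliptic operators with smooth coefficients of \cite{LU,LTU}. For them \eqref{R} is a consequence of the maximum principle.
\item[(E2)] The operators $\sum a_{ij}(z)X_iX_j+\sum a_k(z)X_k-\de_t$ of \cite{BBLU}, in a strip of finite height. Here the $X_i$ are H\"ormander vector fields, $d$ is their control distance, $(a_{ij})$ is symmetric and uniformly positive definite, and the coefficients are bounded and H\"older continuous.
\item[(E3)] The operators
$$\H_A=-\sum_{i,j}X_i^*\big(a_{ij}(z)X_j\,\cdot\,\big)-\de_t\qquad\text{in }\R^{N+1},$$
where $A=(a_{ij})$ is measurable and symmetric and $\lambda I\le A\le\lambda^{-1}I$. The $X_i$ are H\"ormander vector fields whose control distance $d$ satisfies (D1)--(D3) and the scale invariant $L^2$ Poincar\'e inequality, as happens in Carnot groups. The constant $|\H_A|$ is bounded in terms of $\lambda$ and the vector fields \cite{Ar,SC,St}. The choice $X_i=\de_{x_i}$ is the \emph{Euclidean case}.
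\end{enumerate}

The kernel $\Gamma$ is the transition density of a diffusion $Z_s=(Y_s,t-s)$, which starts from $z$ and runs backward in time. For a Borel set $E$, the \emph{balayage potential} $V_E(z)$ is the probability that $Z$ meets $E$ at some positive time. The set $E$ is \emph{$\H$-thin} at $z_0$ if $V_{E\cap\B(z_0,r)}(z_0)\to0$ as $r\to0$. If it is not thin, this quantity equals $1$ for all $r$, by the zero-one law. It is classical that
\begin{equation}\label{thin}
z_0\in\de\O\text{ is $\H$-regular}\quad\Longleftrightarrow\quad S\setminus\O\text{ is not $\H$-thin at }z_0 ;
\end{equation}
see \cite[Chapters VI, VII]{BH}, \cite[Section 4]{LU} and \cite[Section 2]{JKL}. For admissible operators outside the three classes, \eqref{thin} may be taken as the definition.

Let $\H_1,\H_2$ be admissible with respect to the same $d$. We write $\H_1\preceq\H_2$ \emph{at} $z_0$ if, for every $\O$ with $z_0\in\de\O$, the $\H_1$-regularity of $z_0$ implies its $\H_2$-regularity. If the converse holds too, the operators are \emph{equivalent at} $z_0$. Our main result is the following characterization.

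\begin{theorem}\label{main}
One has $\H_1\preceq\H_2$ at $z_0$ if and only if, for some $M>0$, the set
$$E_M=\{\zeta\in S\,:\,\Gamma_1(z_0,\zeta)>M\,\Gamma_2(z_0,\zeta)\}$$
is $\H_1$-thin at $z_0$.
\end{theorem}

Earlier work is discussed in Subsection \ref{history}. Theorem \ref{main} comes from an estimate between balayage potentials, which is the parabolic counterpart of the equivalence of capacitary potentials in \cite{LSW}. The kernels need only be compared at one pole and on the set itself.

\begin{theorem}\label{pot}
There is $c\in\,]0,1]$, depending only on $|\H_1|$ and $|\H_2|$, with the following property. If $F\subset S\cap\{t<t_0\}$ is compact, $\theta>0$, and $\Gamma_2(z_0,\cdot)\ge\theta\,\Gamma_1(z_0,\cdot)$ on $F$, then
$$V^2_F(z_0)\ge c\min\big\{1,\theta\,V^1_F(z_0)\big\}.$$
\end{theorem}

The first step in its proof concerns the Gaussian capacities of a compact set $F\subset S$,
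$$\C_a(F)=\sup\Big\{\mu(F):\ \mu\ge0,\ \operatorname{supp}\mu\subset F,\ \G_a*\mu=\int\G_a(\cdot,\zeta)\,d\mu(\zeta)\le1\text{ in }S\Big\}.$$
For the Euclidean distance they are all equivalent \cite{L75}. Whether this holds for other distances is left open in \cite[Subsection 1.1]{LTU}. It does, and no operator is needed for the proof.

\begin{theorem}\label{cap}
Assume {\rm(D1)--(D3)}. For all $a,b>0$ there is $C=C(a,b,c_d)$ such that $\C_a(F)\le C\,\C_b(F)$ for every compact set $F\subset S$.
\end{theorem}

In particular, the necessary test and the sufficient test of \cite[Theorem 1.1]{LTU} can be written with one and the same capacity.

For operators in divergence form, Theorem \ref{main} leads to the optimal condition on the coefficients.

\begin{theorem}\label{loglog}
{\rm(i)} Let $\H_A,\H_{A'}$ be as in {\rm(E3)}, with the same vector fields, and let $\omega(r)$ be the essential supremum of $|A-A'|$ on $\B(z_0,r)\cap\{t<t_0\}$. If
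\begin{equation}\label{ll}
\limsup_{r\to0}\ \omega(r)\log\log\frac1r<\infty,
\end{equation}
then $\H_A$ and $\H_{A'}$ are equivalent at $z_0$.

{\rm(ii)} Let $\omega:\,]0,\infty[\,\to\,]0,1]$ be any nondecreasing function for which \eqref{ll} fails. Then, in the Euclidean case, there is an open set for which the origin is regular for $\big(1+\omega(\sqrt{|t|})\big)\Delta-\de_t$ and irregular for $\Delta-\de_t$.
\end{theorem}

Thus the tests of Petrowsky \cite{Pe} and of Evans and Gariepy \cite{EG} for the heat operator apply unchanged to $\operatorname{div}(A\nabla)-\de_t$ as soon as $A$ approaches $I$ at $z_0$ at the rate \eqref{ll}. Away from $z_0$ the matrix may be merely measurable. Condition \eqref{ll} is far weaker than the Dini condition, which forces $\omega(r)\log\frac1r\to0$. We record some further consequences.

\begin{corollary}\label{cor}
{\rm(i)} An operator in {\rm(E2)} is equivalent at $z_0$ to $\sum a_{ij}(z_0)X_iX_j-\de_t$.

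{\rm(ii)} If $\L-\de_t$ is admissible and $\L$ does not depend on $t$, then $\L-\de_t\preceq\kappa\L-\de_t$ at every point, for every $\kappa>1$.

{\rm(iii)} In the Euclidean case of {\rm(E3)}, if $\H_A\preceq\H_{A'}$ at almost every point, then $A\le A'$ almost everywhere. Hence the regular points determine the coefficients.
\end{corollary}

The plan is as follows. Section \ref{seccap} contains an energy estimate for Gaussian kernels and the proof of Theorem \ref{cap}. In Section \ref{seclem} we locate the points at which $\Gamma(z_0,\cdot)$ can fall by a fixed factor below its value at a given point. These two ingredients are combined in Section \ref{secmain} to prove Theorems \ref{pot} and \ref{main}. Section \ref{seccoef} gives a sharp stability estimate for fundamental solutions and the proofs of Theorem \ref{loglog} and Corollary \ref{cor}.

\subsection{Comments and earlier work}\label{history}
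The comparison problem goes back to Lanconelli. In \cite{L75} he proved that regularity for $\kappa\Delta-\de_t$ is monotone in $\kappa$, and characterized the points which are regular for all uniformly parabolic operators in divergence form. In \cite{L77} he compared operators whose quadratic forms satisfy a strict inequality. Garofalo and Lanconelli \cite{GL} extended the Evans-Gariepy test to smooth coefficients, and obtained as its main consequence that the coefficients can be frozen at the boundary point. The test was extended to $C^1$-Dini coefficients in \cite{FGL}; see also \cite{No} for earlier work on variable coefficients. As far as we know, no freezing theorem was available below the Dini threshold, nor for H\"ormander operators.

Under \eqref{H}, the tests of \cite{LTU} involve the two exponents $a_0$ and $b_0$. For the Euclidean distance, Jung, Kim and Lee \cite{JKL} have recently proved sufficiency at the critical exponent $b_0$. Such tests give $\H_1\preceq\H_2$ when a single Gaussian lies between $\Gamma_1$ and $\Gamma_2$, up to constants, but they do not see finer differences. Necessary and sufficient tests of Landis type were obtained in \cite{KLT,TU}. They are written in terms of the balayage potentials of the operator itself, so one would need an estimate like Theorem \ref{pot} to transfer them to another operator. Our proofs use no Wiener-type test.

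Several tools are borrowed. The comparison of parabolic capacities through an energy is due to Pierre \cite{Pi}; here it has to be carried out without a Dirichlet form. The averaging kernels of Section \ref{seccap} are Coifman's (see \cite{DJS}). Lemmas \ref{osc} and \ref{harnack} follow the method of Fabes and Stroock \cite{FS}, as does \cite[Section 7]{LU}. The second moment method is used as in \cite{BPP}, and the importance of the ratio $\Gamma(z,\zeta)/\Gamma(z_0,\zeta)$ is clear from \cite{KLT,TU}. Monotonicity of products of powers along heat flows is a familiar device \cite{BCCT}. For sharp Gaussian exponents with rough coefficients, see \cite{Da,NS}; Proposition \ref{stab} differs from those estimates in comparing two arbitrary operators with no polynomial loss.

\section{Capacities}\label{seccap}

From now on $C$ and $c$ denote positive constants that depend only on $c_d$, on the constants $|\H|$ of the operators involved, and on the exponents $a,b$. We use freely the following consequences of (D2), where $L\ge1$:
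$$|B(x,Lr)|\le c_dL^Q|B(x,r)|,\qquad |B(y,r)|\le c_d\Big(1+\frac{d(x,y)}r\Big)^Q|B(x,r)| .$$
They imply that the integral of $\G_a(z,\zeta)$ in $x$, or in $\xi$, lies between $c$ and $C$ when $t>\tau$. The total mass of a measure is denoted by $\|\mu\|$. The aim of this section is the following estimate.

\begin{proposition}\label{energy}
Let $\mu\ge0$ have compact support in $S$, and let $\G_a*\mu\le1$ in $S$. Then
\begin{equation}\label{growth}
\mu(B(x,r)\times I)\le C|B(x,r)|\qquad\text{for all intervals $I$ with }|I|\le r^2,
\end{equation}
and, for every $b>0$,
\begin{equation}\label{en}
\iint\G_b(z,\zeta)\,d\mu(z)\,d\mu(\zeta)\le C\|\mu\| .
\end{equation}
\end{proposition}

We begin with a lemma on the time axis. For finite measures $\eta,\eta'\ge0$ and a finite signed measure $\nu$ on $\R$, put
$$\mathcal B(\nu)=\nu\otimes\nu\{|t-\tau|\le1\},\qquad \mathcal N(\eta)=\eta\otimes\eta\{\tfrac18\le|t-\tau|\le1\},$$
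$$\Delta(\eta,\eta')=\mathcal B(\eta-\eta')+2\mathcal N(\eta+\eta').$$
The form $\mathcal B$ is not positive. The lemma shows that $\mathcal N$ makes up for this.

\begin{lemma}\label{line}
{\rm(i)} Given $\eta,\eta'$, there is a partition of $\R$ into intervals $U$ of length between $\frac14$ and $\frac34$ such that
$$\sum_U\big(\eta(U)-\eta'(U)\big)^2\le\Delta(\eta,\eta').$$
{\rm(ii)} Let $\eta_0,\dots,\eta_n\ge0$ be finite measures and let $m=n+3$. Then
$$\eta_0\otimes\eta_n\{m\le t-\tau<4m\}\le C_n\sum_{i\in\{0,n\}}\eta_i\otimes\eta_i\{1\le|t-\tau|\le5m\}+C_n\sum_{i=1}^n\Delta(\eta_{i-1},\eta_i).$$
\end{lemma}
\begin{proof}
(i) Let $w_i$ be the mass of the cell $[\frac i8,\frac{i+1}8[$ for $\eta+\eta'$. For every integer $l$,
$$\min\{w_{4l}w_{4l+1},\,w_{4l+2}w_{4l+3}\}\le\tfrac12\big(w_{4l}w_{4l+2}+w_{4l+1}w_{4l+3}\big).$$
Cut the line between the two cells that give the minimum. Consecutive cuts are $2$, $4$ or $6$ cells apart, so the resulting intervals have the required lengths.

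The difference $\mathcal B(\eta-\eta')-\sum_U(\eta(U)-\eta'(U))^2$ comes from the pairs $(t,\tau)$ with $|t-\tau|\le1$ that lie in different intervals. Such a pair either satisfies $|t-\tau|\ge\frac18$ or lies in the two cells next to a cut. For the measure $(\eta+\eta')\otimes(\eta+\eta')$, the pairs of the first kind have mass at most $\mathcal N(\eta+\eta')$. By the displayed inequality, so do those of the second kind.

(ii) Let $\nu_i=\eta_{i-1}-\eta_i$, and let $\mathcal P_i$ be the partition given by (i) for $\eta_{i-1},\eta_i$. For $I=[p,p+1[$ with $p$ an integer, put $I^k=[p-k,p+1+k[$ and
$$e(I)=\sum_{i=1}^n\ \sum_{U\in\mathcal P_i,\ U\subset I^n}|\nu_i(U)| .$$
By (i) and the Cauchy-Schwarz inequality, $\sum_Ie(I)^2\le C_n\sum_i\Delta(\eta_{i-1},\eta_i)$. The members of $\mathcal P_i$ that meet $I^{k-1}$ are contained in $I^k$. Using this $n$ times, in either direction along the chain, we get
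$$\eta_0(I)\le\eta_n(I^n)+e(I),\qquad \eta_n(I)\le\eta_0(I^n)+e(I).$$
If nonnegative numbers satisfy $u\le u'+e$ and $v\le v'+f$, then $uv\le u'v+\min\{u,e\}v\le u'v+uv'+ef$. Hence, for two such unit intervals $I$ and $J$,
$$\eta_0(I)\eta_n(J)\le\eta_n(I^n)\eta_n(J)+\eta_0(I)\eta_0(J^n)+e(I)e(J).$$
If $I\times J$ meets $\{m\le t-\tau<4m\}$, then $I^n\times J$ and $I\times J^n$ lie in $\{1\le t-\tau\le5m\}$. Summing over these pairs gives the assertion.
\end{proof}

For a finite measure $\mu\ge0$ with compact support in $\R^{N+1}$ and $L\ge1$, define the energy of aperture $L$ by
$$\mathcal E_L(\mu)=\iint_{\{t>\tau,\ d(x,\xi)\le L\sqrt{t-\tau}\}}\frac{d\mu(z)\,d\mu(\zeta)}{|B(x,L\sqrt{t-\tau})|}.$$

\begin{lemma}\label{aperture}
If $\mu(B(x,r)\times I)\le\gamma|B(x,r)|$ whenever $|I|\le r^2$, then
$$\mathcal E_2(\mu)\le C\big(\mathcal E_1(\mu)+\gamma\|\mu\|\big),\qquad C=C(c_d).$$
\end{lemma}
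\begin{proof}
\step{I} We construct averaging kernels. The function $w_r(u)=\int_{B(u,r)}|B(y,r)|^{-1}dy$ lies between $1/c_d$ and $c_d$. Put
$$k_r(x,y)=\frac1{|B(x,r)|\,|B(y,r)|}\int_{B(x,r)\cap B(y,r)}\frac{du}{w_r(u)} .$$
This kernel is symmetric, has integral $1$ in each variable, and vanishes when $d(x,y)\ge2r$. It is at most $c_d/|B(x,r)|$, and it is at least $c/|B(x,r)|$ when $d(x,y)\le r/2$.

Let $r_j=2^{-j}$ for $j\in\mathbb Z$, and fix an integer $J$. Writing compositions of kernels as products, set
$$K_j=k_{r_j}k_{r_j},\qquad P_j=k_{r_j}k_{r_{j+1}}\cdots k_{r_J}\quad(j\le J).$$
Both have integral $1$ in each variable, vanish when $d(x,y)\ge4r_j$, and are at most $c_d/|B(x,r_j)|$. No constant below depends on $J$.

Fix an integer $n$ with $4\sqrt{512(n+3)}+4\le n/2$, and let $m=n+3$. By (D3), two points at distance at most $nr_j/2$ are joined by $2n$ steps of length at most $r_j/4$. Integrating over the balls of radius $r_j/8$ around the intermediate points, we find
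\begin{equation}\label{chain}
K_j^n(x,y)\ge\frac c{|B(x,r_j)|}\qquad\text{if }d(x,y)\le nr_j/2 .
\end{equation}

\step{II} We prove a telescoping estimate. For $x\in\RN$ define a measure on the time axis by
$$\eta^j_x(I)=\int_{\RN\times I}P_j(x,\xi)\,d\mu(\zeta),\qquad\text{so that}\qquad\eta^j_x=\int k_{r_j}(x,y)\,\eta^{j+1}_y\,dy\quad(j<J).$$
Let $\mathcal B_j$ and $\Delta_j$ be the quantities $\mathcal B$ and $\Delta$ with time measured in units of $\delta_j=512r_j^2$. Put $\Sigma_j=\{\delta_j/8\le|t-\tau|\le5m\delta_j\}$ and
$$N_j=\iint_{\{d(x,\xi)\le8r_j,\ (t,\tau)\in\Sigma_j\}}\frac{d\mu(z)\,d\mu(\zeta)}{|B(x,r_j)|}.$$
In this integral $d(x,\xi)^2\le|t-\tau|$, and each pair $(z,\zeta)$ occurs for a bounded number of indices $j$. Therefore $\sum_jN_j\le C\mathcal E_1(\mu)$. The kernels $P_{j+1}^*P_{j+1}$ and $P_{j+1}^*K_jP_{j+1}$ vanish beyond distance $8r_j$ and are at most $C/|B(x,r_j)|$. Hence
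\begin{equation}\label{narrow}
\int\eta_x^{j+1}\otimes\eta_x^{j+1}(\Sigma_j)\,dx+\iint K_j(x,y)\,\eta_x^{j+1}\otimes\eta_y^{j+1}(\Sigma_j)\,dx\,dy\le CN_j .
\end{equation}
Let $S_j=\int\mathcal B_j(\eta^j_x)\,dx\ge0$. Expanding the quadratic form gives
\begin{align*}
\frac12\iint K_j(x,y)\,\mathcal B_j\big(\eta_x^{j+1}-\eta_y^{j+1}\big)\,dx\,dy&=\int\mathcal B_j(\eta_x^{j+1})\,dx-S_j\\
&\le S_{j+1}-S_j+CN_j .
\end{align*}
In the last step we used \eqref{narrow}, since $\mathcal B_j-\mathcal B_{j+1}$ only involves pairs with $\delta_j/4<|t-\tau|\le\delta_j$. The hypothesis on $\mu$ gives $S_J\le C\gamma\|\mu\|$. The numbers
$$D_j=\iint K_j(x,y)\,\Delta_j\big(\eta_x^{j+1},\eta_y^{j+1}\big)\,dx\,dy$$
are nonnegative by Lemma \ref{line}(i), and $D_j\le2(S_{j+1}-S_j)+CN_j$ by \eqref{narrow}. Thus
\begin{equation}\label{tele}
\sum_{j<J}D_j\le C\big(\mathcal E_1(\mu)+\gamma\|\mu\|\big).
\end{equation}

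\step{III} Apply Lemma \ref{line}(ii), in units of $\delta_j$, to the measures $\eta^{j+1}_{x_0},\dots,\eta^{j+1}_{x_n}$, and integrate against $K_j(x_0,x_1)\cdots K_j(x_{n-1},x_n)\,dx_0\cdots dx_n$. Since $K_j$ has integral $1$ in each variable, \eqref{narrow} yields
$$\iint_{\{m\delta_j\le t-\tau<4m\delta_j\}}\big(P_{j+1}^*K_j^nP_{j+1}\big)(x,\xi)\,d\mu(z)\,d\mu(\zeta)\le C(N_j+D_j).$$
If $t-\tau<4m\delta_j$ and $d(x,\xi)\le2\sqrt{t-\tau}$, then $d(x,\xi)\le(n/2-4)r_j$ by the choice of $n$. By \eqref{chain}, the kernel on the left is then at least $c/|B(x,r_j)|$. So the part of $\mathcal E_2(\mu)$ with $m\delta_j\le t-\tau<4m\delta_j$ is at most $C(N_j+D_j)$. We sum over $j<J$, use \eqref{tele}, and let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
To prove \eqref{growth} we may assume that $\overline I\subset\,]T_1,T_2[$. Choose $t\in\,]\sup I,T_2[$ with $t-\inf I\le2r^2$. If $\zeta\in B(x,r)\times I$, then $B(\xi,\sqrt{t-\tau})\subset B(x,3r)$, and so $\int_{B(x,3r)}\G_a(y,t,\zeta)\,dy\ge e^{-a}/c_d$. Integrating $\G_a*\mu(\cdot,t)\le1$ over $B(x,3r)$ gives \eqref{growth}.

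Clearly $\mathcal E_1(\mu)\le e^a\|\mu\|$. For $L\ge1$, the image of $\mu$ under $(x,t)\mapsto(x,L^2t)$ still satisfies \eqref{growth}, and its energies of aperture $1$ and $2$ are $\mathcal E_L(\mu)$ and $\mathcal E_{2L}(\mu)$. Lemma \ref{aperture} and induction give $\mathcal E_{2^k}(\mu)\le C^{k+1}\|\mu\|$. Finally,
$$\iint\G_b\,d\mu\,d\mu\le\mathcal E_1(\mu)+\sum_{k\ge1}e^{-b4^{k-1}}c_d^k\,\mathcal E_{2^k}(\mu)\le C\|\mu\| .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{cap}]
Let $\mu$ be supported in $F$ with $\G_a*\mu\le1$, and let $b'=b/10$. By \eqref{en} and Chebyshev's inequality, there is a compact set $F'\subset F$ such that $\mu(F')\ge\|\mu\|/4$ and $\G_{b'}*\mu\le C$ on $F'$. It suffices to show that the restriction $\mu'$ of $\mu$ to $F'$ satisfies $\G_b*\mu'\le C$ everywhere.

Fix $z$ and $L\ge1$, and let $K=\{\zeta\in F':\tau<t,\ d(x,\xi)\le L\sqrt{t-\tau}\}$. We claim that
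\begin{equation}\label{cone}
\int_K\frac{d\mu(\zeta)}{|B(x,\sqrt{t-\tau})|}\le CL^Qe^{9b'L^2}.
\end{equation}
Let $z'=(x',t')\in K$. If $\zeta\in K$ and $t-\tau\ge2(t-t')$, then $t'-\tau\ge(t-\tau)/2$ and $d(x',\xi)\le3L\sqrt{t'-\tau}$. Hence
$$|B(x,\sqrt{t-\tau})|^{-1}\le CL^Qe^{9b'L^2}\G_{b'}(z',\zeta),$$
and the contribution of these points obeys \eqref{cone}. Let $s=\inf_K(t-\tau)$. If $s=0$, we let $t'\to t$ and obtain \eqref{cone}. If $s>0$, we choose $z'$ with $t-t'\le2s$. The remaining points have $s\le t-\tau\le4s$, and they contribute at most $CL^Q$ by \eqref{growth}. This proves the claim. Consequently
$$\G_b*\mu'(z)\le C\sum_{L=1}^\infty e^{-b(L-1)^2}L^Qe^{9b'L^2}\le C .\qedhere$$
\end{proof}

\section{Kernel estimates and a crucial lemma}\label{seclem}

Properties \eqref{H} and \eqref{R} imply, by standard arguments, that $Z$ is a strong Markov process with continuous paths and that
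\begin{equation}\label{exit}
\PP^z\Big(\sup_{s'\le s}d(x,Y_{s'})\ge r\Big)\le Ce^{-cr^2/s}.
\end{equation}
We say that a function $u$ is \emph{invariant} in a strip if it is bounded and continuous there and $u(z)=\int\Gamma(z,y,s)u(y,s)\,dy$ whenever $z$ and the earlier level $s$ belong to the strip. We use the cylinders
$$\Q(z,r)=\big(B(x,r)\times\,]t-r^2,t+r^2[\,\big)\cap S .$$

\begin{lemma}\label{osc}
There is $\alpha\in\,]0,1[$, depending only on $|\H|$, with the following property. If $t-r^2\ge T_1$ and $u\ge0$ is invariant in the part of $S$ between the times $t-r^2$ and $t+r^2$, then
$$\osc_{\Q(z,\rho)}u\le C(\rho/r)^\alpha\sup_{\Q(z,r)}u\qquad\text{for }0<\rho\le r .$$
\end{lemma}
\begin{proof}
It is enough to show, for a small fixed $\eps$, that the oscillation on $\Q(z,\eps r)$ is at most $1-c$ times the oscillation on $\Q(z,r)$, and to iterate. Constants are invariant, so we may normalize $0\le u\le1$ on $\Q(z,r)$. Let $t_*=t-2\eps^2r^2$. Replacing $u$ by $1-u$ if necessary, we may assume that $u(\cdot,t_*)\ge\frac12$ on a set $U\subset B(x,\eps r)$ with $|U|\ge\frac12|B(x,\eps r)|$.

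Start the process at $z'\in\Q(z,\eps r)$. By \eqref{H}, it crosses the level $t_*$ in $U$ with probability at least some $c_1>0$ independent of $\eps$. By \eqref{exit}, if $\eps$ is small, it leaves $B(x,r/2)$ before that with probability at most $c_1/2$. Optional stopping for the martingale $u(Z_s)$ gives $u(z')\ge c_1/4$.
\end{proof}

For the rest of this section we fix $z_0$ and two admissible operators, with common constants in \eqref{H}. We write $g_i=\Gamma_i(z_0,\cdot)$. Constants need not solve the adjoint equation, so we normalize. For $\tau<t_0$ put
$$W(\zeta)=\int\Gamma_1(y,t_0,\zeta)\,dy,\qquad h(\zeta)=\frac{g_1(\zeta)}{W(\zeta)} .$$
The function $W$ is continuous and $c\le W\le C$. The kernel $\Gamma_1(z,\zeta)W(z)/W(\zeta)$, for $\tau<t<t_0$, is a transition density from $\zeta$ to $z$. After a reversal of time it satisfies \eqref{H}, with other constants, and \eqref{R}. The function $h$ is invariant for it in every strip $\{T_1<t<t_0-\eps\}$. Therefore Lemma \ref{osc} applies to $h$ on the cylinders $\Q(z,r)$ with $t+r^2<t_0$.

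\begin{lemma}\label{harnack}
Let $\tau<t<t_0$ and $\sigma=t-\tau\le t_0-t$. Then
$$\sup_{\Q(z,\sqrt\sigma/4)}h\le C\exp\Big(C\frac{d(x,\xi)^2}\sigma\Big)h(\zeta).$$
\end{lemma}
\begin{proof}
Let $r=\sqrt\sigma/2$. Invariance and the lower bound in \eqref{H} give
$$\ell:=\sup_{|t'-t|<r^2}\frac1{|B(x,r)|}\int_{B(x,r)}h(y,t')\,dy\le C\exp\Big(C\frac{d(x,\xi)^2}\sigma\Big)h(\zeta).$$
Let $\ell_i$ be the supremum of $h$ on $\Q(z,(1-2^{-i})r)$. The sequence $\ell_i$ is bounded. If $z'=(x',t')$ lies in this cylinder, we compare $h(z')$ with the mean of $h(\cdot,t')$ over $B(x',\eps2^{-i-1}r)$, using Lemma \ref{osc} on $\Q(z',2^{-i-1}r)$. We obtain
$$\ell_i\le C\eps^{-Q}2^{iQ}\ell+C\eps^\alpha\ell_{i+1}.$$
Choose $\eps$ with $C\eps^\alpha\le2^{-Q-1}$. Iteration gives $\ell_1\le C\ell$.
\end{proof}

The next lemma is the key to Theorem \ref{pot}. Seen from $z$, the function $h$ can fall by a factor $2$ within a fixed paraboloid only at a bounded number of dyadic scales, apart from points where $\Gamma_2$ does not distinguish $z$ from $z_0$.

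\begin{lemma}\label{crucial}
For every $z\in S$ with $s=t_0-t>0$ there is $\rho=\rho(z)>0$ with the following property. If $\zeta\in S$ satisfies $\sigma=t-\tau>0$ and
\begin{equation}\label{bad}
h(\zeta)<\tfrac12h(z),\qquad \Gamma_2(z,\zeta)>2g_2(\zeta),
\end{equation}
then
\begin{equation}\label{far}
\frac{d(x,\xi)^2}\sigma\ge c\min\Big\{\Big|\log\frac\sigma{\rho^2}\Big|,\ \Big|\log\frac\sigma s\Big|\Big\}-C .
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho$ be the supremum of the radii $r\le\sqrt s/4$ such that $\osc_{\Q(z,r)}h\le h(z)/2$. It is positive because $h$ is continuous and positive. We distinguish three ranges of $\sigma$.

\step{I} Let $\sigma<\rho^2$. By \eqref{bad}, $\zeta\notin\Q(z,\rho)$. Hence $d(x,\xi)\ge\rho$, and $d(x,\xi)^2/\sigma\ge\rho^2/\sigma\ge\log(\rho^2/\sigma)$.

\step{II} Let $\rho^2\le\sigma\le s$. If $\sigma\le64\rho^2$, then \eqref{far} is trivial for a suitable $C$. Otherwise $2\rho<\sqrt\sigma/4\le\sqrt s/4$. The definition of $\rho$ and Lemmas \ref{osc} and \ref{harnack} then give
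$$\frac{h(z)}2<\osc_{\Q(z,2\rho)}h\le C\Big(\frac\rho{\sqrt\sigma}\Big)^\alpha\exp\Big(C\frac{d(x,\xi)^2}\sigma\Big)h(\zeta).$$
Since $h(\zeta)<h(z)$, taking logarithms gives \eqref{far}.

\step{III} Let $\sigma>s$. Put
$$s'=t_0-\tau=s+\sigma,\qquad l=\log\frac{s'}s,\qquad R=\frac{d(x_0,x)}{\sqrt s},\qquad R'=\frac{d(x_0,\xi)}{\sqrt{s'}} .$$
From $h(\zeta)<h(z)$ and \eqref{H} we get
\begin{equation}\label{one}
a_0R^2\le b_0R'^2+\tfrac Q2\,l+C .
\end{equation}
The function $u=\Gamma_2(\cdot,\zeta)$ is invariant for $\Gamma_2$ at times later than $t_0-s'/4$, and it is at most $C/|B(x_0,\sqrt{s'})|$ on $\Q(z_0,\sqrt{s'}/2)$. The point $z$ belongs to $\Q(z_0,2(1+R)\sqrt s)$. If $2(1+R)\sqrt s\le\sqrt{s'}/2$, then \eqref{H}, \eqref{bad} and Lemma \ref{osc} give
$$\frac{e^{-b_0R'^2}}{\Lambda|B(x_0,\sqrt{s'})|}\le u(z_0)<u(z)-u(z_0)\le\frac{C\big((1+R)e^{-l/2}\big)^\alpha}{|B(x_0,\sqrt{s'})|}.$$
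Therefore
\begin{equation}\label{two}
\tfrac\alpha2\,l\le b_0R'^2+\alpha\log(1+R)+C .
\end{equation}
If $2(1+R)\sqrt s>\sqrt{s'}/2$, then \eqref{two} is immediate.

Now insert $\log(1+R)\le\eps R^2+C_\eps$ and \eqref{one} into \eqref{two}, with $\eps$ small. We obtain $l\le C(1+R'^2)$, and then $R\le C(1+R')$ by \eqref{one}. It follows that
$$\frac{d(x,\xi)}{\sqrt{s'}}\ge R'-Re^{-l/2}\ge\frac{R'-1}2$$
as soon as $l$ exceeds a constant $l_0$. In that case $d(x,\xi)^2/\sigma\ge cR'^2-C\ge c\,l-C$. Since $l\ge\log(\sigma/s)>0$, this is \eqref{far}. For $l\le l_0$ the inequality \eqref{far} is trivial.
\end{proof}

\section{Proof of the main results}\label{secmain}

We keep the notation $g_1,g_2,h$ of the previous section. Let
$$\mathcal R=\{(z,\zeta):\ \tau<t<t_0,\ \Gamma_2(z,\zeta)>2g_2(\zeta)\}.$$
We first prove a weighted version of \eqref{en}.

\begin{proposition}\label{weighted}
Let $\mu\ge0$ have compact support in $S\cap\{t<t_0\}$, and let $\Gamma_1*\mu\le1$ in $S$. Then
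$$\iint_{\mathcal R}g_1(z)\,\Gamma_2(z,\zeta)\,d\mu(z)\,d\mu(\zeta)\le C\int g_1\,d\mu .$$
\end{proposition}
\begin{proof}
We may replace $g_1$ by $h$ and $\Gamma_2$ by $\G_{a_0}$. Since $\G_{b_0}*\mu\le\Lambda$, Proposition \ref{energy} applies, up to a constant, to $\mu$ and to its restrictions $\mu_\gamma$ to the sets $\{h>\gamma\}$.

The pairs with $h(\zeta)\ge\frac12h(z)$ contribute at most
\begin{align*}
2\iint\min\{h(z),h(\zeta)\}\,\G_{a_0}(z,\zeta)\,d\mu\,d\mu&=2\int_0^\infty\Big(\iint\G_{a_0}\,d\mu_\gamma\,d\mu_\gamma\Big)d\gamma\\
&\le C\int_0^\infty\|\mu_\gamma\|\,d\gamma=C\int h\,d\mu .
\end{align*}
The remaining pairs of $\mathcal R$ satisfy \eqref{bad}. Fix $z$. By \eqref{growth}, for every $r>0$,
$$\int_{\{r^2\le t-\tau<4r^2\}}\G_{a_0/2}(z,\zeta)\,d\mu(\zeta)\le C\sum_{L=1}^\infty L^Qe^{-a_0(L-1)^2/8}\le C .$$
Write $\G_{a_0}=\G_{a_0/2}\exp\big(-a_0d(x,\xi)^2/(2(t-\tau))\big)$ and use Lemma \ref{crucial}. The integral of $\G_{a_0}(z,\cdot)$ with respect to $\mu$, over the points $\zeta$ satisfying \eqref{bad}, is at most
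$$C\sum_{j\in\mathbb Z}\Big(e^{-c|\log(4^j/\rho^2)|}+e^{-c|\log(4^j/s)|}\Big)\le C,$$
with a bound independent of $\rho$ and $s$. We multiply by $h(z)$ and integrate in $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pot}]
We may assume $V^1_F(z_0)>0$. Let $O$ be a bounded open neighborhood of $F$, with closure in $S\cap\{t<t_0\}$, so small that $g_2\ge\theta g_1/2$ on $O$. For $k>0$ put
$$w(z)=1-\EE_1^z\exp\Big(-k\int_0^\infty\mathbf 1_O(Z_s)\,ds\Big),$$
where the subscript indicates the operator. By the Markov property $w=\Gamma_1*\mu$, with $d\mu=k\mathbf 1_O(1-w)\,dz$. In particular $\Gamma_1*\mu\le1$. As $k\to\infty$, $w(z_0)$ increases to $V^1_O(z_0)$. We fix $k$ so large that
$$p:=\int g_1\,d\mu=w(z_0)\ge\tfrac12V^1_F(z_0).$$
Consider the measure $\nu=\frac{\theta g_1}{2g_2}\,\mu\le\mu$. It has a bounded density $\phi$ that vanishes outside $O$. For the diffusion of $\H_2$ started at $z_0$, let $T=\int_0^\infty\phi(Z_s)\,ds$. Then
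$$\EE\,T=\int g_2\,d\nu=\frac{\theta p}2,\qquad \EE\,T^2=2\iint g_2(z)\Gamma_2(z,\zeta)\,d\nu(z)\,d\nu(\zeta).$$
Outside $\mathcal R$ we have $\Gamma_2(z,\zeta)\le2g_2(\zeta)$, so these pairs contribute at most $4(\EE\,T)^2$. On $\mathcal R$ we use $g_2\,d\nu=\frac\theta2g_1\,d\mu$ in the variable $z$, the inequality $\nu\le\mu$ in the variable $\zeta$, and Proposition \ref{weighted}. Altogether $\EE\,T^2\le(\theta p)^2+C\theta p$. By the Cauchy-Schwarz inequality,
$$V^2_O(z_0)\ge\PP(T>0)\ge\frac{(\EE\,T)^2}{\EE\,T^2}\ge\frac{\theta p}{4(\theta p+C)}\ge c\min\big\{1,\theta V^1_F(z_0)\big\}.$$
Since paths are continuous, $V^2_O(z_0)\to V^2_F(z_0)$ as $O$ shrinks to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $E_M$ is $\H_1$-thin at $z_0$ and that $z_0$ is $\H_1$-regular for $\O$. By \eqref{thin}, the set $E=(S\cap\{t<t_0\})\setminus(\O\cup E_M)$ is not $\H_1$-thin at $z_0$. For every $r$, the set $E\cap\B(z_0,r)$ is a countable union of compact sets. It therefore contains a compact set $F$ with $V^1_F(z_0)\ge\frac12$. On $F$ we have $g_2\ge g_1/M$, so Theorem \ref{pot} gives $V^2_F(z_0)\ge c\min\{1,1/(2M)\}$. This bound does not depend on $r$. Hence $S\setminus\O$ is not $\H_2$-thin, and $z_0$ is $\H_2$-regular.

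Conversely, suppose that no $E_M$ is $\H_1$-thin at $z_0$. Let $c$ be the constant of Theorem \ref{pot} with the operators interchanged. Fix a ball $\B(z_0,r_0)$ with compact closure in $S$. The sets $E_M$ are open, so for every $n\ge1$ there is a compact set $F_n'\subset E_{2^n}\cap\B(z_0,2^{-n}r_0)$ with $V^1_{F'_n}(z_0)\ge\frac12$.

A single point is hit with probability zero. Hence $F'_n$ is a finite union of compact pieces whose potentials $V^1$ at $z_0$ are less than $c/4$. Adding the pieces one at a time and using subadditivity, we find a compact set $F_n\subset F'_n$ with
$$c/4\le V^1_{F_n}(z_0)<c .$$
On $F_n$ we have $g_1\ge2^ng_2$. Theorem \ref{pot} gives $c>c\min\{1,2^nV^2_{F_n}(z_0)\}$, that is, $V^2_{F_n}(z_0)<2^{-n}$.

The set $E=\{z_0\}\cup\bigcup_nF_n$ is compact. It is not $\H_1$-thin at $z_0$, because $V^1_{F_n}(z_0)\ge c/4$ for all $n$. It is $\H_2$-thin there, because $\sum_nV^2_{F_n}(z_0)<\infty$ and each $F_n$ has positive distance from $z_0$. So $z_0$ is $\H_1$-regular and $\H_2$-irregular for $\O=\B(z_0,r_0)\setminus E$.
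\end{proof}

In applications it suffices to compare the kernels in the region
$$\Pi_L=\Big\{(\xi,t_0-s)\in S:\ 0<s<e^{-e},\ d(x_0,\xi)^2\le Ls\log\log\frac1s\Big\}.$$

\begin{corollary}\label{region}
There is $L$, depending only on $|\H_1|$ and $|\H_2|$, such that the two operators are equivalent at $z_0$ whenever $\log(g_1/g_2)$ is bounded on $\Pi_L$ near $z_0$.
\end{corollary}
\begin{proof}
By \eqref{exit}, for large $k$ each of the two processes leaves $\Pi_L$ at some time $s\in[2^{-k-1},2^{-k}]$ with probability at most $Ck^{-cL}$. For large $L$ this is summable, so $S\setminus\Pi_L$ is thin at $z_0$ for both operators. Now apply Theorem \ref{main} in both directions.
\end{proof}

\section{Perturbation of the coefficients}\label{seccoef}

We turn to the operators (E3), and write $Xu=(X_iu)_i$. Constants may now depend on $\lambda$ and on the vector fields. Since the operators are in divergence form, $\Gamma_A$ has integral $1$ in each space variable. Thus $W=1$, and Lemma \ref{osc} applies to $\Gamma_A$ in both of its arguments.

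\begin{proposition}\label{stab}
For all $z,\zeta$ with $t>\tau$,
$$\Big|\log\frac{\Gamma_A(z,\zeta)}{\Gamma_{A'}(z,\zeta)}\Big|\le C+C\,\|A-A'\|_\infty\,\frac{d(x,\xi)^2}{t-\tau}.$$
\end{proposition}
\begin{proof}
Put $\eps=\|A-A'\|_\infty$ and $\delta=\eps/\lambda$. We may assume $0<\delta\le\frac12$, because for $\delta>\frac12$ the estimate follows from \eqref{H}. Let $p=1+\delta$ and $q=1-\delta$, and for $\tau<s<t$ set
$$u(y,s)=\Gamma_A(y,s,\zeta),\qquad v(y,s)=\Gamma_{A'}(z,y,s),\qquad \Phi(s)=\int u^pv^q\,dy .$$

\step{I} We show that $\Phi$ is nonincreasing. The functions $u$ and $v$ are positive continuous weak solutions of $\de_su=-X^*(AXu)$ and $\de_sv=X^*(A'Xv)$. Write $U=X\log u$ and $U'=X\log v$. Let $\chi$ be a compactly supported $d$-Lipschitz function of $y$. Testing the equations with $pu^{p-1}v^q\chi^2$ and $qu^pv^{q-1}\chi^2$ gives, in the sense of distributions,
\begin{align*}
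\frac d{ds}\int u^pv^q\chi^2={}&\int u^pv^q\chi^2\big[-p\delta\,AU\cdot U-q\delta\,A'U'\cdot U'+pq\,(A'-A)U\cdot U'\big]\\
&+2\int u^pv^q\chi\,\big(qA'U'-pAU\big)\cdot X\chi .
\end{align*}
The expression in square brackets is at most
$$-\eps\big(|U|^2+\tfrac12|U'|^2-|U||U'|\big)\le-\tfrac\eps6\big(|U|^2+|U'|^2\big).$$
By Young's inequality, the derivative is therefore at most $C\eps^{-1}\int u^pv^q|X\chi|^2$. Let $\chi$ increase to $1$ with $\|X\chi\|_\infty\to0$. Since $\Phi$ is locally bounded by \eqref{H}, the claim follows.

\step{II} Put $\sigma=t-\tau$, $R=d(x,\xi)/\sqrt\sigma$ and $\beta=|B(x,\sqrt\sigma)|$. For $0<\eta<\frac14$ let $s_0=\tau+\eta\sigma$ and $s_1=t-\eta\sigma$. Both $u(\cdot,s)$ and $v(\cdot,s)$ are probability densities, so Jensen's inequality gives
$$\Phi(s_0)\le\big(\sup u(\cdot,s_0)\big)^\delta\Big(\int uv\,(y,s_0)\,dy\Big)^q,\qquad \Phi(s_1)\ge\big(\sup v(\cdot,s_1)\big)^{-\delta}\Big(\int uv\,(y,s_1)\,dy\Big)^p .$$
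By \eqref{H}, each supremum is at most $C\eta^{-Q/2}(1+R)^Q/\beta$.

We have $v\le C/\beta$ for $s\le\tau+\sigma/2$. Lemma \ref{osc} then gives, for all $y$,
$$|v(y,s_0)-v(\zeta)|\le\frac C\beta\Big(\frac{d(y,\xi)}{\sqrt\sigma}+\sqrt\eta\Big)^\alpha .$$
We integrate this against $u(y,s_0)$. The same argument applies to $u$ near $z$, where we use $u\le C(1+R)^Q/\beta$ for $s\ge\tau+\sigma/2$. The result is
$$\Big|\int uv\,(y,s_0)\,dy-\Gamma_{A'}(z,\zeta)\Big|+\Big|\int uv\,(y,s_1)\,dy-\Gamma_A(z,\zeta)\Big|\le\frac{C\eta^{\alpha/2}(1+R)^Q}\beta .$$
Choose $\eta=e^{-C_1(1+R^2)}$, with $C_1$ so large that the right-hand side is at most half of the lower bound $\Lambda^{-1}e^{-b_0R^2}/\beta$ in \eqref{H}. Then $\Phi(s_1)\le\Phi(s_0)$ gives
$$\big(\beta\,\Gamma_A(z,\zeta)\big)^{1+\delta}\le Ce^{C\delta(1+R^2)}\big(\beta\,\Gamma_{A'}(z,\zeta)\big)^{1-\delta}.$$
By \eqref{H}, the logarithms of $\beta\Gamma_A$ and $\beta\Gamma_{A'}$ are bounded in absolute value by $C(1+R^2)$. Hence $\log(\Gamma_A/\Gamma_{A'})\le C+C\delta R^2$. Interchanging $A$ and $A'$ completes the proof.
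\end{proof}

\begin{proof}[Proof of Theorem \ref{loglog}]
(i) Let $L$ be as in Corollary \ref{region}, and let $\zeta=(\xi,t_0-s)\in\Pi_L$ with $s$ small. By \eqref{H}, every admissible kernel with the given constants satisfies
\begin{equation}\label{low}
\Gamma(z_0,\zeta)\ge\frac{(\log\frac1s)^{-b_0L}}{\Lambda\,|B(x_0,\sqrt s)|}.
\end{equation}
Put $r=s^{1/4}$. Let $A''$ be equal to $A'$ in $B(x_0,r)\times\,]t_0-s,t_0[$ and to $A$ elsewhere. Then $\|A-A''\|_\infty\le\omega(2r)$, and Proposition \ref{stab} gives
$$\Big|\log\frac{\Gamma_A(z_0,\zeta)}{\Gamma_{A''}(z_0,\zeta)}\Big|\le C+CL\,\omega(2s^{1/4})\log\log\frac1s .$$
The right-hand side is bounded by \eqref{ll}.

In the cylinder just defined, $\Gamma_{A'}(\cdot,\zeta)$ and $\Gamma_{A''}(\cdot,\zeta)$ solve the same equation with the same initial datum $\delta_\xi$. Approximate this datum by continuous functions and apply the maximum principle. We see that the difference of the two kernels at $z_0$ is bounded by their supremum on $\de B(x_0,r/2)\times\,]t_0-s,t_0]$. For small $s$ the distance from $\xi$ to $\de B(x_0,r/2)$ is at least $r/4$. So \eqref{H} gives
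$$|\Gamma_{A'}(z_0,\zeta)-\Gamma_{A''}(z_0,\zeta)|\le\frac{Ce^{-c/\sqrt s}}{|B(x_0,\sqrt s)|},$$
which is negligible compared with \eqref{low}. Thus $\log(\Gamma_A/\Gamma_{A'})(z_0,\cdot)$ is bounded on $\Pi_L$ near $z_0$, and Corollary \ref{region} applies.

(ii) Let $\H_1=(1+\omega(\sqrt{|t|}))\Delta-\de_t$, $\H_2=\Delta-\de_t$ and $z_0=0$. The diffusion of $\H_1$ is that of $\H_2$ run with the clock $\sigma(s)=s+\int_0^s\omega(\sqrt{s'})\,ds'$. We have $s+\frac s2\,\omega(\sqrt{s/2})\le\sigma(s)\le2s$, and therefore
\begin{equation}\label{ratio}
\frac{g_1(\xi,-s)}{g_2(\xi,-s)}=\Big(\frac s\sigma\Big)^{N/2}\exp\Big(\frac{|\xi|^2}4\Big(\frac1s-\frac1\sigma\Big)\Big)\ge2^{-N/2}\exp\Big(\frac{|\xi|^2\,\omega(\sqrt{s/2})}{16s}\Big).
\end{equation}
Let $s_k=4^{-k}$ and $\omega_k=\omega(2^{-k-2})$, and fix $K\ge1$. For the diffusion of $\H_1$, the events
$$\big\{|Y_{s_k}-Y_{s_{k+1}}|^2\ge Ks_k/\omega_k\big\}$$
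are independent and have probability at least $ce^{-CK/\omega_k}$. Since $\omega$ is monotone and \eqref{ll} fails, $\limsup\omega_n\log n=\infty$. The partial sums of these probabilities are at least $cne^{-CK/\omega_n}$, so they are unbounded. Almost surely infinitely many of the events occur.

When the $k$-th event occurs, one of $|Y_{s_k}|^2$ and $|Y_{s_{k+1}}|^2$ is at least $Ks_k/(4\omega_k)$. At the corresponding point of the path, the ratio \eqref{ratio} is at least $2^{-N/2}e^{K/64}$. As $K$ is arbitrary, no set $E_M$ is $\H_1$-thin. Theorem \ref{main} provides the required open set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $\Gamma^w$ be the fundamental solution of $\sum a_{ij}(w)X_iX_j-\de_t$, and let $\gamma$ be the H\"older exponent of the coefficients with respect to $\d$. The construction of $\Gamma$ by the parametrix method in \cite[Parts I and II]{BBLU} gives, for some $a>0$,
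$$|\Gamma(z,\zeta)-\Gamma^\zeta(z,\zeta)|\le C(t-\tau)^{\gamma/2}\G_a(z,\zeta),\qquad |\Gamma^w-\Gamma^{w'}|\le C\,\d(w,w')^\gamma\,\G_a ,$$
with constants depending on the operator. For $\zeta=(\xi,t_0-s)\in\Pi_L$ it follows that
$$|\Gamma(z_0,\zeta)-\Gamma^{z_0}(z_0,\zeta)|\le\frac{Cs^{\gamma/4}}{|B(x_0,\sqrt s)|}.$$
By \eqref{low}, the ratio of the two kernels tends to $1$ as $s\to0$. Corollary \ref{region} applies.

(ii) We may assume $\kappa\le2$, and we work in a thin strip around $z_0$. The kernels with pole at $z_0$ are $g_1(\xi,t_0-s)$ and $g_2(\xi,t_0-s)=g_1(\xi,t_0-\kappa s)$. Lemma \ref{harnack}, with $x=\xi$ and $\sigma=(\kappa-1)s$, gives $g_1\le Cg_2$ for small $s$. Now apply Theorem \ref{main}.

(iii) Let $z_0$ be a Lebesgue point of $A$ and $A'$ with respect to parabolic balls, and suppose that $A(z_0)\le A'(z_0)$ is false. As $r\to0$, the matrices $A(x_0+ry,t_0+r^2s)$ converge to $A(z_0)$ in $L^1_{\rm loc}$. By \eqref{H}, Lemma \ref{osc}, the Caccioppoli inequality and uniqueness in the Cauchy problem, the functions $r^N\Gamma_A(z_0,x_0+ry,t_0-r^2)$ converge locally uniformly in $y$ to
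$$(4\pi)^{-N/2}(\det A(z_0))^{-1/2}\exp\big(-\tfrac14A(z_0)^{-1}y\cdot y\big).$$
The same holds for $A'$. There is a direction $y$ with $A'(z_0)^{-1}y\cdot y>A(z_0)^{-1}y\cdot y$, so the ratio of the two limits is unbounded.

Hence for every $M$ there is a ball $U\subset\RN$ such that $E_M$ contains $(x_0+rU)\times\{t_0-r^2\}$ for all small $r$. By \eqref{H}, these slices are hit with a probability bounded below independently of $r$. So no $E_M$ is $\H_A$-thin, and by Theorem \ref{main} the relation $\H_A\preceq\H_{A'}$ fails at $z_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. \textbf{73} (1967), 890--896.

\bibitem{BPP} I. Benjamini, R. Pemantle, Y. Peres, \emph{Martin capacity for Markov chains}, Ann. Probab. \textbf{23} (1995), 1332--1346.

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ, T. Tao, \emph{The Brascamp-Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.

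\bibitem{BH} J. Bliedtner, W. Hansen, \emph{Potential theory. An analytic and probabilistic approach to balayage}, Springer, Berlin, 1986.

\bibitem{BBLU} M. Bramanti, L. Brandolini, E. Lanconelli, F. Uguzzoni, \emph{Non-divergence equations structured on H\"ormander vector fields: heat kernels and Harnack inequalities}, Mem. Amer. Math. Soc. \textbf{204} (2010), no. 961.

\bibitem{DJS} G. David, J.-L. Journ\'e, S. Semmes, \emph{Op\'erateurs de Calder\'on-Zygmund, fonctions para-accr\'etives et interpolation}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 4, 1--56.

\bibitem{Da} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Wiener's criterion for the heat equation}, Arch. Rational Mech. Anal. \textbf{78} (1982), 293--314.

\bibitem{FGL} E. B. Fabes, N. Garofalo, E. Lanconelli, \emph{Wiener's criterion for divergence form parabolic operators with $C^1$-Dini continuous coefficients}, Duke Math. J. \textbf{59} (1989), 191--232.

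\bibitem{FS} E. B. Fabes, D. W. Stroock, \emph{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}, Arch. Rational Mech. Anal. \textbf{96} (1986), 327--338.

\bibitem{GL} N. Garofalo, E. Lanconelli, \emph{Wiener's criterion for parabolic equations with variable coefficients and its consequences}, Trans. Amer. Math. Soc. \textbf{308} (1988), 811--836.

\bibitem{JKL} P. Jung, S. Kim, S. Lee, \emph{Wiener-type criteria for parabolic equations with two-sided Gaussian bounds}, arXiv:2611.31788 (2026).

\bibitem{KLT} A. E. Kogoj, E. Lanconelli, G. Tralli, \emph{Wiener-Landis criterion for Kolmogorov-type operators}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 2467--2485.

\bibitem{L75} E. Lanconelli, \emph{Sul problema di Dirichlet per equazioni paraboliche del secondo ordine a coefficienti discontinui}, Ann. Mat. Pura Appl. (4) \textbf{106} (1975), 11--38.

\bibitem{L77} E. Lanconelli, \emph{Sul confronto della regolarit\`a dei punti di frontiera rispetto ad operatori lineari parabolici diversi}, Ann. Mat. Pura Appl. (4) \textbf{114} (1977), 207--227.

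\bibitem{LTU} E. Lanconelli, G. Tralli, F. Uguzzoni, \emph{Wiener-type tests from a two-sided Gaussian bound}, Ann. Mat. Pura Appl. (4) \textbf{196} (2017), 217--244; arXiv:1504.00519.

\bibitem{LU} E. Lanconelli, F. Uguzzoni, \emph{Potential analysis for a class of diffusion equations: a Gaussian bounds approach}, J. Differential Equations \textbf{248} (2010), 2329--2367.

\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 43--77.

\bibitem{NS} J. R. Norris, D. W. Stroock, \emph{Estimates on the fundamental solution to heat flows with uniformly elliptic coefficients}, Proc. London Math. Soc. (3) \textbf{62} (1991), 373--402.

\bibitem{No} A. A. Novruzov, \emph{On certain criteria for the regularity of boundary points for linear and quasilinear parabolic equations}, Dokl. Akad. Nauk SSSR \textbf{209} (1973), 785--787.

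\bibitem{Pe} I. Petrowsky, \emph{Zur ersten Randwertaufgabe der W\"armeleitungsgleichung}, Compositio Math. \textbf{1} (1935), 383--419.

\bibitem{Pi} M. Pierre, \emph{Parabolic capacity and Sobolev spaces}, SIAM J. Math. Anal. \textbf{14} (1983), 522--533.

\bibitem{SC} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992), no. 2, 27--38.

\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. II}, Osaka J. Math. \textbf{32} (1995), 275--312; \emph{III}, J. Math. Pures Appl. (9) \textbf{75} (1996), 273--297.

\bibitem{TU} G. Tralli, F. Uguzzoni, \emph{A Wiener test \`a la Landis for evolutive H\"ormander operators}, J. Funct. Anal. \textbf{278} (2020), 108410.

\end{thebibliography}

\end{document}
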